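# The phase transition for detecting a small community at every computational budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a community of size $N$ in a degree-corrected block model with $n$ nodes, when the null and the alternative have the same expected degrees. Jin, Ke, Turner and Zhang showed that the SgnQ test has full power if $\tilde\lambda_1^2/\lambda_1\to\infty$, and left the computational lower bound open for $N\ll\sqrt n$. We first show that $\liminf\tilde\lambda_1^2/\lambda_1>1$ is enough for a polynomial-time test, under arbitrary degree heterogeneity. Next, under bounded heterogeneity, we find the detection boundary up to a constant factor for every budget $1\le w\le N$. Above the boundary, a test with running time $n^{O(w)}$ succeeds. Below it, every polynomial whose monomials have treewidth at most $w$ fails, whatever its degree. At $w=N$ the same formula is the information-theoretic boundary. For $N\gg\sqrt n$ the constant $1$ is optimal. For $N\lesssim\sqrt n$ there is no sharp constant: polynomial time beats the log-density threshold by any constant factor.

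## 1 Introduction

Let $A$ be the adjacency matrix of an undirected network on $n$ nodes. We ask whether the network has one community or contains a second, much smaller one. In the Degree-Corrected Block Model (DCBM), the entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means
$$\Omega_{ij}=\theta_i\theta_j\,\pi_i'P\pi_j .$$
Here $\theta_i$ is an unknown degree parameter and $\pi_i$ indicates the community of node $i$. With two communities, $P$ has entries $a$ inside the small community, $c$ inside the large one, and $b$ across. Since $\theta$ is free, the null can match all expected degrees of the alternative, so degree-based tests are of no use.

Jin, Ke, Turner and Zhang [JKTZ23] studied this problem through the SgnQ test of [JKL21]. Put
$$\eta=\Omega\mathbf 1/\sqrt{\mathbf 1'\Omega\mathbf 1},\qquad \widetilde\Omega=\Omega-\eta\eta',$$
and let $\lambda_1$ and $\tilde\lambda_1$ be the leading eigenvalues of $\Omega$ and $\widetilde\Omega$. They proved that SgnQ has full power when $\tilde\lambda_1^2/\lambda_1\to\infty$. For $N\gg\sqrt n$ and $\theta_i\equiv1$, they matched the exponent by a low-degree computational lower bound (CLB). They also gave an information lower bound (LB) when $Nc\gg\log n$.

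Their CLB requires the node-wise signal-to-noise ratio $(a-c)/\sqrt c$ to tend to zero. When $N\ll\sqrt n$ and this ratio diverges, they showed that an Economic Scan Test (EST) can succeed, and they left the matching lower bound open. Their results also leave open the critical constant, and what can be done with running times between polynomial and unlimited.

### 1.1 Results and contributions

Our first result concerns the constant. A signed cycle test runs in polynomial time and is consistent once $\liminf\tilde\lambda_1^2/\lambda_1>1$ (Theorem 2.1). It needs no condition on balance or on degree heterogeneity. The constant $1$ is optimal for $N\gg\sqrt n$, in the sense of Theorem 2.5.

Our main result gives the whole tradeoff between signal and computation. For each $1\le w\le N$ we define an explicit threshold $\mu_w$ for $a-c$; see (2.4). Under bounded heterogeneity and polynomial scaling, we prove the following.

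- Above $C\mu_w$, a test with running time $n^{O(w)}$ is consistent (Theorem 2.2).
- Below $\mu_w/C$, no polynomial of treewidth at most $w$ strongly separates the hypotheses (Theorem 2.4). This class contains all polynomials of degree at most $w$.
- Below $\mu_N/C$, no test at all is consistent (Theorem 2.3).

No logarithmic factor is lost. In particular, EST has the optimal exponent in the regime left open in [JKTZ23].

The closest earlier result is by Dhawan, Mao and Wein [DMW25]. For a dense subgraph planted in an Erdős–Rényi graph, they showed that the log-density exponent of Bhaskara et al. [BCC+10] is the threshold for polynomials of degree $n^{o(1)}$. Their model has no degree matching, and their result concerns exponents. Carpentier, Giraud and Verzelen [CGV25], following [CMSW25], located the analogous recovery threshold in the many-community block model up to logarithmic factors. They asked whether it has an exact constant. For our detection problem it does not (Corollary 2.2). Sharp low-degree constants for weak node-wise signal are known in related problems [HS17, SW25, SGSW26], and [BB20] gives reduction-based evidence for the dense degree-matched model.

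The proof in [DMW25] conditions on the absence of dense planted subgraphs. In our model such conditioning would destroy the cancellation that comes from degree matching. We instead remove dense monomials by Möbius inversion and charge them to the variance under the alternative (Lemma D.2). Orthogonal expansions under a planted law are also the basis of [SW25].

Several other tools are borrowed. Long cycles are the standard route to the Kesten–Stigum constant [MNS15, BM17, HS17], and non-backtracking methods reach it in sparse inhomogeneous graphs [GLM17, SM22]. Color coding is from [AYZ95]. Kunisky and Mao [KM26] combine it with bounded-treewidth counts to improve constants for planted clique. Chen and Li [CL26] cut tree decompositions into pieces, as we do in Lemma D.1. Seeding a spectral method goes back to [AKS98].

**Notations.** We write $\theta(U)=\sum_{i\in U}\theta_i$ and $A(U,U')=\sum_{i\in U,j\in U'}A_{ij}$, and similarly for $\Omega$. A graph $H$ is identified with its edge set; it has $e(H)$ edges and $v(H)$ non-isolated nodes. The norm $\|\cdot\|$ is the Euclidean or operator norm, and "whp" means with probability $1-o(1)$. The constants $C$ and $c_*$ are positive and may change from line to line. A test is *consistent* if both error probabilities tend to $0$.

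## 2 Main results

Section 2.1 introduces the hypotheses and the threshold. Sections 2.2–2.3 give the tests, Sections 2.4–2.5 give the lower bounds, and Section 2.6 describes the phase transition. Proofs are in the appendices.

### 2.1 The hypotheses and the threshold

We use the random-membership model of [JKTZ23]. Let $\|\theta\|_1=n$ and $\epsilon=N/n\le1/3$. Let $X_i$ be iid Bernoulli$(\epsilon)$, and put $S=\{i:X_i=1\}$ and $u_i=X_i-\epsilon$. The hypotheses are
$$H_0:\ \Omega_{ij}=\alpha\theta_i\theta_j,\qquad H_1:\ \Omega_{ij}=\theta_i\theta_j(\alpha+\mu u_iu_j).\tag{2.1}$$
Here $\mu=(a-c)/(1-2\epsilon)>0$, and $\alpha\sim c$ when $\epsilon\to0$. All $\Omega_{ij}$ must lie in $[0,1]$, which forces $\mu\epsilon(1-\epsilon)\le\alpha$. We write $\mathbb E_0,\mathbb E_1$ for expectations under $H_0,H_1$, and set
$$R=\mu^2\epsilon^2(1-\epsilon)^2\|\theta\|^2/\alpha .$$

Theorems 2.2–2.4 assume that, for constants $\nu>0$ and $C_0\ge1$,
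$$C_0^{-1}\le\theta_i\le C_0,\qquad n^\nu\le N\le n^{1-\nu},\qquad n^{\nu}\le n\alpha\le n^{1-\nu}.\tag{2.2}$$
Their constants depend only on $(\nu,C_0)$.

Fix an integer $1\le w\le N$, which may depend on $n$. Define
$$L=\log\frac nw,\qquad M=\frac{wn}{N^2},\qquad p_m(s)=\frac sw\Big(\frac wm\Big)^{1/s}.$$
Roughly, $p_m(s)$ is the density at which $G(m,p)$ begins to contain $w$ nodes spanning $sw$ edges. It is increasing in $s$. Let $r>1$ solve $p_n(r)=\alpha$, that is,
$$r\log\frac{r}{w\alpha}=L,\qquad\text{so that}\qquad w\alpha\le r\le w\alpha+L.\tag{2.3}$$
The threshold $\mu_w$ is given by
$$\mu_w^2=\frac\alpha w\,\min_{1\le s\le r}sM^{1/s}.\tag{2.4}$$
The choices $s=1$ and $s=r$ show that $\mu_w\le\sqrt{n\alpha}/N$ and $\mu_w\le p_N(r)$. Minimizing over $s$ gives three regimes.

| Regime | $\mu_w$ |
|---|---|
| $\log M\le1$ | $\sqrt{n\alpha}/N$ |
| $1<\log M<r$ | $\sqrt{\mathrm e\,\alpha\log(M)/w}$ |
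| $\log M\ge r$ | $p_N(r)=\alpha(n/N)^{1/r}$ |

### 2.2 The signed cycle test: level and power

Fix $k\ge4$. Assign each node independently to one of the sets $U_1,U_1',\dots,U_k,U_k'$, with probability $k^{-2}$ each, and otherwise to $V$. For $i,j\in V$ let
$$B^{(t)}_{ij}=A_{ij}-\frac{A(i,U_t')\,A(U_t,j)}{A(U_t,U_t')}.$$
Thus each edge of the cycle is centered with its own independent data.

Draw $n$ uniform colorings of the nodes with $k$ colors. For a tuple $\mathbf i=(i_1,\dots,i_k)$, let $\omega_{\mathbf i}$ be the fraction of colorings that give it $k$ distinct colors, divided by $k!/k^k$. Define
$$Z_k=\sum_{\mathbf i\in V^k}\omega_{\mathbf i}\,B^{(1)}_{i_1i_2}B^{(2)}_{i_2i_3}\cdots B^{(k)}_{i_ki_1},\qquad \hat\eta=\frac{A\mathbf 1}{\sqrt{\mathbf 1'A\mathbf 1}}.$$
The test rejects if $|Z_k|\ge k\|\hat\eta\|^k$. Dynamic programming over sets of colors computes $Z_k$ in $O(k2^kn^4)$ operations. The test uses no model parameter.

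The next theorem is for fixed memberships. The condition $b^2\le ac$ holds in the degree-matched model whenever $a\ge c$.

**Theorem 2.1 (Power of the signed cycle test).** *Consider a DCBM with $\max_i\Omega_{ii}=O(1)$ and $\lambda_1\to\infty$.*

1. *If there is one community, the rejection probability is at most $2/k+o(1)$.*
2. *If there are two communities, $b^2\le ac$, and $\tilde\lambda_1^2\ge(1+\delta)\lambda_1$ for a constant $\delta>0$, the acceptance probability is at most $Ck^2(1+\delta)^{-k}+o(1)$, where $C$ is absolute.*

*Hence, if $k=k_n\to\infty$ slowly enough, the test is consistent and runs in polynomial time.*

**Corollary 2.1.** *In model (2.1), suppose $n\alpha\to\infty$ and $\theta_{\max}^2=o(\epsilon\|\theta\|^2)$. If $\liminf R>1$, the signed cycle test is consistent.*

### 2.3 Tests for a given budget

For integers $\bar w$ and $J$, the *banded scan statistic* is
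$$\mathrm{Ban}(\bar w,J)=\max_{T_1,\dots,T_J}\ \sum_{j=1}^J\Big[\tfrac12A(T_j,T_j)+A(T_j,T_{j+1})\Big].$$
The maximum is over disjoint sets of size $\bar w$, with $T_{J+1}=\emptyset$. For $J=1$ this is EST. With $\bar w\asymp w$ and $J=O(\log n)$, it scans $O(w\log n)$ nodes in time $n^{O(w)}$.

The signed cycle test attains $\mu_w$ in the first regime of the table, and the banded scan attains it in the third. The middle regime also uses a signed scan and a seeded spectral method (Appendix B).

**Theorem 2.2 (Upper bound).** *Assume (2.2). For every $1\le w\le N$, there is a randomized test with running time $n^{Cw}$ that is consistent whenever $\mu\ge C\mu_w$. It depends on $(N,\alpha,w,\nu,C_0)$, but not on $\theta$ or $\mu$.*

### 2.4 The statistical lower bound

At $w=N$ we have $M=n/N$ and $L=\log M$. So $\mu_N=r/N$ if $r\le L$, and $\mu_N=\sqrt{\mathrm e\alpha L/N}$ otherwise.

**Theorem 2.3 (Statistical lower bound).** *Assume (2.2) and $\mu\le t\mu_N$, where $t$ is at most a small constant. Then the sum of the two error probabilities of any test is at least $1-C\sqrt t-o(1)$.*

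Together with Theorem 2.2, this closes the $\sqrt{\log n}$ gap in the LB of [JKTZ23] and removes the condition $Nc\gg\log n$. The proof uses the truncated second moment method, as in [AV14, VA15] for the model without degree matching.

### 2.5 The computational lower bound

Let $\mathcal F_w$ be the linear span of the monomials $\prod_{ij\in H}A_{ij}$ over all graphs $H$ of treewidth at most $w$. A graph with $m$ edges has treewidth at most $m$, so $\mathcal F_w$ contains every polynomial of degree at most $w$. Already $\mathcal F_2$ contains the signed counts of all trees and cycles, of any size. Define
$$\mathrm{Sep}_w=\sup_{f\in\mathcal F_w}\frac{|\mathbb E_1f-\mathbb E_0f|}{\sqrt{\mathrm{Var}_0f}+\sqrt{\mathrm{Var}_1f}} .$$
In the usual terminology (see [DMW25]), $\mathrm{Sep}_w=O(1)$ rules out strong separation, and $\mathrm{Sep}_w\to0$ rules out weak separation.

**Theorem 2.4 (Computational lower bound).** *Assume (2.2). If $1\le w\le N$ and $\mu\le t\mu_w$, where $t$ is at most a small constant, then $\mathrm{Sep}_w\le C\sqrt t$ for all large $n$.*

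The next result allows severe heterogeneity and does not assume (2.2).

**Theorem 2.5 (Optimality of the constant).** *In model (2.1), suppose $\alpha\theta_{\max}^2\to0$ and $w\theta_{\max}^2=o(\epsilon^2\|\theta\|^2)$. If $\limsup R<1$, then $\mathrm{Sep}_w=O(1)$.*

Under bounded heterogeneity, the second condition reads $w=o(N^2/n)$.

### 2.6 The phase transition

Let $N=n^{1-\beta}$ and $\alpha=n^{-\delta}$ for fixed $\beta,\delta\in(0,1)$, and let the heterogeneity be bounded.

**Corollary 2.2 (Phase transition).**

1. *If $w=n^{\tau+o(1)}$ with $0\le\tau\le1-\beta$, then $\mu_w=n^{-\omega^*+o(1)}$, where*
$$\omega^*=\max\Big\{\frac{1+\delta}2-\beta,\ \omega_1\Big\},\qquad \omega_1=\begin{cases}\delta-\beta\,\dfrac{\delta-\tau}{1-\tau},&\tau\le\delta,\\[2mm] (\delta+\tau)/2,&\tau\ge\delta.\end{cases}$$
2. *If $\beta<1/2$, polynomial-time detection is possible when $\liminf R>1$. When $\limsup R<1$, we have $\mathrm{Sep}_w=O(1)$ for all $w=o(n^{1-2\beta})$.*
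3. *If $\beta\ge1/2$, then for every fixed $t>0$, polynomial-time detection is possible when $a\ge t\,n^{-\delta(1-\beta)}$. When $a=o(n^{-\delta(1-\beta)})$, we have $\mathrm{Sep}_w\to0$ for every fixed $w$.*

*Proof.* For part 1, if $\tau<\delta$, then (2.3) gives $r\to(1-\tau)/(\delta-\tau)$, and the minimum in (2.4) has order $\min(M,M^{1/r})$. If $\tau\ge\delta$, then $r\to\infty$, and the minimum is $n^{o(1)}\min(M,1)$.

Part 2 combines Corollary 2.1 and Theorem 2.5.

For part 3, fix $w$. Then $r\to1/\delta$ and $M\ge1$, so
$$\mu_w\asymp p_N(r)\sim\delta^{-\beta}\,n^{-\delta(1-\beta)}\,w^{-\beta(1-\delta)},$$
with constants that do not depend on $w$. Apply Theorem 2.2 with $w$ large, and Theorem 2.4. ∎

In the coordinates $(a-c)/\sqrt c=n^{-\gamma}$ of [JKTZ23], the case $\tau=0$ gives the boundary
$$\gamma=\tfrac12-\beta\quad(\beta\le\tfrac12),\qquad \gamma=\delta\big(\tfrac12-\beta\big)\quad(\beta\ge\tfrac12).$$
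The second piece is the one that was missing.

**Discussions.** Theorems 2.4 and 2.5 are unconditional, but they concern a class of statistics and not all algorithms. The low-degree conjecture is false in general [Mao26], so we regard them as evidence of hardness. Also, Theorem 2.2 matches them in running time; we do not claim that its tests belong to $\mathcal F_w$.

Some restriction on heterogeneity is necessary for (2.4) to be the boundary. Take $\epsilon=n^{-1/4}$, $\alpha=n^{-0.8}$ and $\mu=n^{-0.7}$. Give $n^{0.3}$ nodes the weight $n^{0.35}/2$, and give the rest a common weight near $1$. Then $N=n^{3/4}$ and $R\asymp n^{-0.1}\to0$.

Under $H_0$ all edge probabilities are at most $n^{-0.1}$, so whp there is no clique on $22$ nodes. Under $H_1$, the community contains about $n^{0.05}$ heavy nodes, joined with probability about $1/4$, so whp there is one. A polynomial-time test is therefore consistent far below $R=1$. We do not determine the boundary for such extreme degree profiles.

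## Appendix A. Proof of Theorem 2.1 (Power of the signed cycle test) and Corollary 2.1

### A.1 Preliminary bounds

Rescale $\theta$ so that $P$ has unit diagonal and off-diagonal entry $b\in[0,1]$. The null is the case $b=1$. With $v_0=\mathbf 1'\Omega\mathbf 1$, we have
$$\theta_i=O(1),\quad \Omega_{ij}\le\theta_i\theta_j,\quad \|\eta\|^2\le\lambda_1\le\|\theta\|^2\le2\lambda_1,\quad v_0\asymp\|\theta\|_1^2\gtrsim\lambda_1^2 .$$

Let $\mathcal C_0,\mathcal C_1$ be the communities. Put $h_i(U)=\theta(U\cap\mathcal C_0)$ for $i\in\mathcal C_1$, and $h_i(U)=-\theta(U\cap\mathcal C_1)$ for $i\in\mathcal C_0$. Taking a $2\times2$ determinant gives
$$\Omega_{ij}\Omega(U,U')-\Omega(i,U')\Omega(U,j)=(1-b^2)\,\theta_i\theta_j\,h_i(U)h_j(U').\tag{A.1}$$
With $U=U'=[n]$, this shows that $\widetilde\Omega=\tilde\lambda_1\xi\xi'$ for a unit vector $\xi$, where
$$\tilde\lambda_1=(1-b^2)\big[\theta(\mathcal C_0)^2\|\theta_{\mathcal C_1}\|^2+\theta(\mathcal C_1)^2\|\theta_{\mathcal C_0}\|^2\big]/v_0 .\tag{A.2}$$

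Under the alternative, $\tilde\lambda_1\to\infty$. Since $\tilde\lambda_1\xi_i^2\le\Omega_{ii}$, we get $\|\xi\|_\infty\to0$. By (A.2), $\tilde\lambda_1\le C\theta(\mathcal C_s)+\theta(\mathcal C_s)^2$ for $s=0,1$, so both $\theta(\mathcal C_s)\to\infty$.

By Chebyshev's inequality, whp each $U_t$ and $U_t'$ receives a fraction $(1+o(1))k^{-2}$ of the weight of each community. Under the alternative, also $\sum_{i\in V}\xi_i^2\to1-2/k$. By Hoeffding's inequality and a union bound, whp $\omega_{\mathbf i}=1+o(1)$ uniformly over tuples of distinct nodes. We condition on these events.

### A.2 Mean and variance of $Z_k$

Fix $t$ and let $m_t=\Omega(U_t,U_t')\asymp v_0$. Separate means from noise by writing
$$A(U_t,U_t')=m_t(1+\zeta),\quad A(i,U_t')=\sqrt{m_t}\,(g_i+x_i),\quad A(U_t,j)=\sqrt{m_t}\,(g_j'+x_j'),$$
and $W_{ij}=A_{ij}-\Omega_{ij}$. Then
$$(1+\zeta)B^{(t)}_{ij}=(\Omega_{ij}-g_ig_j')+W_{ij}+\zeta\Omega_{ij}+\zeta W_{ij}-x_ig_j'-g_ix_j'-x_ix_j'.\tag{A.3}$$
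The variables $W_{ij}$ for pairs in $V$, and $\zeta,x_i,x_j'$ for all $t$, are centered and independent. We record three facts.

- By (A.1), the first term of (A.3) is $(1+o(1))\widetilde\Omega_{ij}$ uniformly. It is exactly $0$ under the null.
- We have $g_i\sim\eta_i$, so $\|g\|^2=O(\lambda_1)$.
- We have $\mathrm{Var}\,\zeta\le1/m_t$ and $\mathrm{Var}\,x_i\le g_i/\sqrt{m_t}$. So the vector $(\mathrm{Var}\,x_i)_i$ has norm $o(1)$. The same holds for $g'$ and $x'$.

Expanding by (A.3) gives $7^k$ sums. Taking the first term on every edge gives $(1+o(1))[(1-2/k)\tilde\lambda_1]^k$. Taking $W$ on every edge gives a centered variable $Z^0$ with variance at most $(2k+o(1))\,\mathrm{tr}(\Omega^k)$.

Consider any other sum. Call an end of a cycle edge *random* if its index appears in $W$, $x$ or $x'$ in the term chosen for that edge. Call a position of the cycle *free* if neither end at it is random. After summing over the free indices, we have a combination of orthogonal monomials. Each monomial arises from at most $k!$ assignments of the other indices.

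Take absolute values and use $\Omega_{ij}\le\theta_i\theta_j$. The resulting bound on the second moment factorizes over positions. Each random end carries a vector $y$ of variances, and each other end carries a deterministic vector $z$. A position contributes one of
$$\sum_iy_iy_i'\le\|y\|\|y'\|,\qquad \sum_iy_iz_i^2\le\|y\|\,\|z\|_4^2\le\|y\|\,\|z\|^2,\qquad\Big(\sum_i|z_iz_i'|\Big)^2\le\|z\|^2\|z'\|^2 .$$

Now collect the norms edge by edge. The first term of (A.3) contributes $O(\tilde\lambda_1^2)$, the second $O(\lambda_1)$, and each of the last five $o(\lambda_1)$. If only the first two terms occur, they meet at some position. There we gain a factor $\|\xi\|_4^2=o(1)$.

Thus each remaining sum has second moment $o(\Lambda^k)$, where $\Lambda=\max(\tilde\lambda_1^2,\lambda_1)$. Since $\zeta=o_P(1)$,
$$Z_k=[(1-2/k)\tilde\lambda_1]^k+Z^0+o_P(\Lambda^{k/2}).$$

Next, $\mathbf 1'A\mathbf 1/v_0\to1$ in probability and $\mathbb E\|A\mathbf 1-\Omega\mathbf 1\|^2=O(v_0)$. Hence $\|\hat\eta\|=\|\eta\|+o_P(\sqrt{\lambda_1})$.

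Under the null, $\|\eta\|^2=\lambda_1$ and $\mathrm{tr}(\Omega^k)=\lambda_1^k$. Under the alternative, $\|\eta\|^2\le\lambda_1$, $\mathrm{tr}(\Omega^k)\le2\lambda_1^k$ and $(1-2/k)^k\ge1/16$. Chebyshev's inequality gives both claims. ∎

### A.3 Proof of Corollary 2.1

Since $\|\theta\|^2\le n\theta_{\max}$, the assumption also gives $\theta_{\max}=o(\epsilon n)$. By Chebyshev's inequality, whp $\theta(S)\sim\epsilon n$ and $\|\theta_S\|^2\sim\epsilon\|\theta\|^2$. In model (2.1), $\det P=\alpha\mu$ and $v_0\sim\alpha n^2$.

Put $x=\mu\epsilon(1-\epsilon)\|\theta\|^2$ and $y=\alpha\|\theta\|^2\to\infty$, so that $R=x^2/y$. By (A.2), $\tilde\lambda_1\sim x$. Also $y\le\lambda_1\le\mathrm{tr}\,\Omega\sim x+y$. Hence
$$\tilde\lambda_1^2/\lambda_1\ge(1-o(1))\,(1/R+1/x)^{-1}.$$
Since $x\ge\sqrt y\to\infty$, Theorem 2.1 applies conditionally on $X$. ∎

## Appendix B. Proof of Theorem 2.2 (Upper bound)

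Let $s_0=\log M$, and let $\varepsilon>0$ be a small constant fixed in Section B.3. If $s_0>1$, then $\mu_w^2\ge\mathrm e\alpha s_0/w$. There are four cases.

1. If $s_0\le1$, then $\mu_w=\sqrt{n\alpha}/N$. Since $\|\theta\|^2\ge n$, Corollary 2.1 applies.
2. If $s_0>1$ and $s_0\ge\varepsilon r$, then $p_N(r)\le\mu_w/\sqrt\varepsilon$. We use Section B.1.
3. If $2\varepsilon L\le s_0<\varepsilon r$, then $w\alpha\ge L$ by (2.3), and $\mu_w^2\ge\varepsilon\alpha L/w$. We use Section B.2.
4. If $1<s_0<\varepsilon\min(r,2L)$, we use Section B.3.

### B.1 The banded scan

We show that $\mu\ge Cp_N(r)$ suffices. The first lemma is the planting argument behind the spread lemma; see [MNSZ22].

**Lemma B.1.** *Let $H,H'$ be iid random subsets of a finite set, and let $G$ contain each element independently with probability $p$. Put*
$$\Xi=\mathbb E\big[p^{-|H\cap H'|}\mathbf 1\{|H\cap H'|>t\}\big].$$
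*With probability at least $1-2\sqrt\Xi$, the set $G$ contains all but at most $t$ elements of some possible value of $H$.*

*Proof.* Take $G,H,H'$ independent. The function $Z(Y)=\mathbb E_{H'}[p^{-|H'|}\mathbf 1\{H'\subseteq Y\}]$ is the likelihood ratio of $G\cup H$ with respect to $G$. So $\mathbb P(Z(G\cup H)\le z)\le z$ for all $z>0$.

The part of $Z(G\cup H)$ coming from $|H'\cap H|>t$ has mean $\Xi$. It therefore exceeds $z$ with probability at most $\Xi/z$. Outside these two events, some $H'\subseteq G\cup H$ has $|H'\cap H|\le t$, and $H'\setminus H\subseteq G$. Optimize over $z$. ∎

**Lemma B.2.** *Let $\rho>1$. Suppose $\rho\le3/\nu$ if $w\le n^{\nu/2}$, and $\rho\le w$ otherwise. There are constants $C_1,C_2$ depending only on $\nu$, and integers $\bar w\in[w/2,C_1w]$ and $J=O(\log n)$ with $\bar wJ\to\infty$, with the following property. If $p\ge C_2p_N(\rho)$, then whp $G(\lceil N/2\rceil,p)$ has $\mathrm{Ban}(\bar w,J)\ge\rho\bar wJ$.*

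*Proof.* Put $x=\log(N/w)/\rho$, and let $x_0$ be a large constant. Note that $x\gtrsim\log n$ if $w\le n^{\nu/2}$.

If $x\le x_0$, then $w\to\infty$ and $p\ge C_2\mathrm e^{-x_0}\rho/w$. For large $C_2$, a fixed set of $\bar w=\lceil w/2\rceil$ nodes spans at least $\rho\bar w$ edges whp. Take $J=1$. From now on assume $x>x_0$.

*Step 1: a random ladder.* Choose $s\in[\rho+3/x,\rho+4/x]$ such that the fractional part $f$ of $2s$ is at least $1/x$. Put
$$D=\lfloor2s\rfloor-1,\quad q=\lceil w/D\rceil,\quad J=\lceil x\rceil,\quad v=JDq,\quad\bar w=2Dq .$$
Then $w\le\bar w\le C_1w$. Since $w\le N\mathrm e^{-x}$, we also have $2v\le N/8$.

Take two paths with $v$ nodes each. Cut each path into *cells* of $q$ consecutive nodes, and into *groups* of $D$ consecutive cells. Mark position $i$ on both paths if $\lfloor fi\rfloor>\lfloor f(i-1)\rfloor$.

Within each group, join the $y$th cell of the first path to the $z$th cell of the second by an independent uniform perfect matching. When $y=z$, match only the marked nodes. We call these edges *rungs*. The ladder has
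$$2(v-1)+(D-1)v+\lfloor fv\rfloor\ge2sv-3$$
edges. All of them are counted by $\mathrm{Ban}(\bar w,J)$ when $T_j$ consists of the $j$th groups of both paths. Let $H$ and $H'$ be independent ladders, each placed by a uniform injection into the $\lceil N/2\rceil$ nodes.

*Step 2: subgraphs have slack.* This step is in the spirit of the balanced graphs of [RV86]. Let $F$ be a subgraph of a ladder with $j$ nodes and $m$ edges. Its path edges split its nodes into $k$ arcs, where single nodes count as arcs. At most $fj+k$ of its nodes are marked. Hence
$$m\le j-k+\tfrac12\big[(D-1)j+fj+k\big]=sj-k/2 .$$
So the slack $\sigma=sj-m$ is at least $k/2$.

*Step 3: the probability of containing $F$.* Fix $F\subseteq H$. There are at most $2^m$ choices for which of its edges are path edges of $H'$. Suppose they form $k'$ arcs. By Step 2, we may assume $k'\le2\sigma$.

The arcs can be positioned in at most $(4v)^{k'}$ ways. The injection agrees with a given positioning with probability at most $(4/N)^j$.

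A uniform matching of size $q_0$ contains $g$ given pairs with probability at most $(\mathrm e/q_0)^g$. A nonempty matching of marked nodes has size at least $fq/2$, and at most $(fj+k')/2$ rungs of $F$ lie in such matchings. So the $m-j+k'$ rungs are all present with probability at most
$$(2\mathrm e/q)^{m-j+k'}f^{-(fj+k')/2}\le(2\mathrm e/q)^{m-j+k'}\,\mathrm e^{j}x^{k'/2}.$$
Now use $k'\le j\le2m$, $Dq\le C_1w$, $1/q\le2s/w$ and $J\sqrt x\le x^2$. We obtain
$$\mathbb P(F\subseteq H')\le C^m\Big(\frac wN\Big)^j\Big(\frac sw\Big)^mx^{4\sigma}=\big(Cp_N(s)\big)^m\Big[x^4\Big(\frac wN\Big)^{1/s}\Big]^\sigma .$$
By the choice of $s$, we have $(w/N)^{1/s}\le\mathrm e^{4-x}$ and $p_N(s)\le2\mathrm e^4p_N(\rho)$. Hence, for large $C_2$ and $x_0$,
$$p^{-m}\,\mathbb P(F\subseteq H')\le(8\mathrm e)^{-m}(8\mathrm e^{x/2})^{-\sigma}\le8^{-sj}\,\mathrm e^{-m}\,\mathrm e^{-xk/4},$$
where $k$ is the number of arcs of $F$ in $H$.

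*Step 4: summation.* A subgraph of $H$ is determined by the starting points of its arcs, their lengths, and a subset of at most $Dj/2$ rungs. So at most $\binom{2v}k4^{sj}$ subgraphs have $j$ nodes and $k$ arcs.

Take $t=2v/x\ge2w$ and $y=2v\mathrm e^{-x/4}\le t/2$. Summing over $F=H\cap H'$ with $m>t$ gives
$$\Xi\le\mathrm e^{-t}(\mathrm e^y-1)\le x\mathrm e^{-x/4}\cdot t\mathrm e^{-t/2}.$$
This tends to $0$ because $\max(x,w)\to\infty$. By Lemma B.1, whp $\mathrm{Ban}(\bar w,J)\ge2sv-3-t\ge2\rho v=\rho\bar wJ$. ∎

We now define the test. Let $K_0=2\mathrm e^3C_0^2C_1$, and let $\rho>r$ solve $p_n(\rho)=K_0\alpha$. By (2.2) and the analogue of (2.3), $\rho$ satisfies the hypothesis of Lemma B.2 for large $n$. We reject if $\mathrm{Ban}(\bar w,J)\ge\rho\bar wJ$.

Under $H_0$, there are at most $(2\mathrm en/w)^{\bar wJ}$ sequences of blocks, and each involves at most $2\bar w^2J$ pairs. By the Chernoff bound, the rejection probability is at most
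$$\Big[\frac{2\mathrm en}w\Big(\frac{2\mathrm eC_0^2\bar w\alpha}\rho\Big)^\rho\Big]^{\bar wJ}\le(2\mathrm e^{1-2\rho})^{\bar wJ}\to0 .$$

Under $H_1$, whp $|S|\ge\lceil N/2\rceil$, and edges inside $S$ have probability at least $\mu/(2C_0^2)$. Moreover,
$$p_N(\rho)/p_N(r)=K_0(n/N)^{1/\rho-1/r}\le K_0.$$
So Lemma B.2 applies when $\mu\ge Cp_N(r)$.

To compute the statistic, color the nodes at random with $\bar wJ$ colors. A fixed maximizer receives distinct colors with probability at least $\mathrm e^{-\bar wJ}$. The best sequence with distinct colors is found by dynamic programming over the last block and the set of colors used. With $n\mathrm e^{\bar wJ}$ repetitions, this gives the statistic whp in time $n^{O(w)}$.

### B.2 The signed scan

Let $\hat\theta=A\mathbf 1/(n\alpha)$. Under $H_1$, whp $|\langle\theta,u\rangle|\le\sqrt{N\log n}$, and $\mu\le2\alpha/\epsilon$. So Bernstein's inequality for the degrees gives, whp,
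$$\max_{i,j}|\alpha\hat\theta_i\hat\theta_j-\alpha\theta_i\theta_j|\le\begin{cases}C\sqrt{\alpha\log(n)/n}&\text{under }H_0,\\ C\sqrt{\alpha\log(n)/n}+C\alpha\sqrt{\log(n)/N}=o(\sqrt{\alpha/N})&\text{under }H_1.\end{cases}\tag{B.1}$$

Call a set $U$ of size $k$ *significant* if
$$\sum_{i<j\in U}(A_{ij}-\alpha\hat\theta_i\hat\theta_j)\ge C_3\big(\sqrt{k^3\alpha\log n}+k\log n\big).$$
Apply Bernstein's inequality, with a union bound over the $n^k$ sets of each size, and use (B.1). For large $C_3$, whp no set is significant under $H_0$.

Under $H_1$, suppose $\mu\ge\sqrt{\alpha/N}$. The same union bound controls the noise of every set by $C(\sqrt{k^3(\alpha+\mu)\log n}+k\log n)$. If $|U\cap S|\ge k/2$ and $k\ge4$, the signal $\mu\sum_{i<j\in U}\theta_i\theta_ju_iu_j$ is at least $c_*\mu k^2$. Hence whp every $U$ satisfying
$$|U\cap S|\ge|U|/2,\qquad |U|\ge k_0:=C\,(\alpha/\mu^2+1/\mu)\log n\tag{B.2}$$
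is significant.

In case 3, $L\ge\nu\log n$ and $w\alpha\ge L$, so $\mu\ge C\mu_w$ implies $k_0\le w/2$. We reject if some set of size at most $w$ is significant.

### B.3 The seeded spectral test

In case 4, choose a large constant $K_1$, then a large $K_2$, then a small $\varepsilon$. Put
$$s_1=\lceil K_1s_0\rceil,\qquad \mu_0=K_2\sqrt{\alpha s_0/w},$$
and suppose $\mu\ge\mu_0$. Here $M\le n^{2\varepsilon}$ and $w\alpha=r(w/n)^{1/r}\ge n^{-\varepsilon}$. It follows that $w$ and $k_0$ are at most $Nn^{-\nu/2}$.

For each set $T$ of size $w$, define
$$I=\begin{cases}\{j\notin T:A(T,j)\ge s_1\},&\text{if }w\mu_0\le s_1,\\ \{j\notin T:A(T,j)\ge\alpha\hat\theta_j\hat\theta(T)+2\tau\},&\text{otherwise},\end{cases}\qquad\tau=\frac{w\mu_0}{8C_0^2}.$$
Let $\widehat\Omega$ be the best rank-two approximation of the submatrix $A_I$. For each row of $\widehat\Omega-\alpha\hat\theta_I\hat\theta_I'$ and each $k$, form the set of indices of its $k$ largest entries. We reject if any such set is significant.

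The running time is $n^{O(w)}$, and Section B.2 controls the type I error. For the power, condition on $X$ and fix one $T\subseteq S$.

*Selection.* We claim that whp $I_-\subseteq I\subseteq I_+$, for sets $I_\pm$ determined by the edges leaving $T$, with the following properties. Independently over $j\notin T$, a node outside $S$ lies in $I_+$ with probability at most $\pi_0$, and a node of $S$ lies in $I_-$ with probability at least $\pi_1$. Moreover,
$$\pi_1^2\ge M\pi_0/4,\qquad\pi_0,\pi_1\ge n^{-\nu/4}.\tag{B.3}$$

If $w\mu_0\le s_1$, take $I_\pm=I$. Binomial bounds allow
$$\pi_0=(\mathrm eC_0^2w\alpha/s_1)^{s_1},\qquad\pi_1=(c_*w\mu_0/s_1)^{s_1}.$$
Then $\pi_1^2/\pi_0\ge(c_*K_2^2/K_1)^{s_1}\ge M$. Since $s_1\le2K_1\varepsilon r\le r$, we also have $\pi_0\ge(w\alpha/r)^{s_1}\ge n^{-2K_1\varepsilon}$.

If $w\mu_0>s_1$, define $I_+$ and $I_-$ using the true $\theta$ and the margins $\tau$ and $3\tau$. The inclusions follow from (B.1). For $j\in S$, the mean of $A(T,j)$ exceeds $\alpha\theta_j\theta(T)$ by at least $6\tau\mu/\mu_0$, so Chebyshev's inequality allows $\pi_1=1/2$. For $j\notin S$, Bernstein's inequality gives the bound $\exp(-c_*\min(K_1,K_2^2)s_0)\le1/M$, so we may take $\pi_0=1/M$. This proves the claim.

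*Spectral step.* Put $N_I=|I\cap S|$. Whp,
$$N_I\ge N\pi_1/2\ge k_0,\qquad|I_+\cap S|\le8N_I,\qquad|I_+|\le3n\pi_0.$$
By (B.3), $\mu^2N_I^2\ge K_2^2\,n\alpha\pi_0/16$, and $n\alpha\pi_0\ge n^{\nu/2}$.

We use the following result of [BvH16]. A symmetric matrix of size at most $n$, with independent centered entries in $[-1,1]$ and row variance sums at most $\sigma^2$, has norm at most $C(\sigma+\sqrt{\log n})$ whp. The edges inside $I_+$ are independent of $I_+$, so
$$\|A_I-\Omega_I\|\le\|A_{I_+}-\Omega_{I_+}\|\le C\sqrt{n\alpha\pi_0+\mu N_I}\le C\mu N_I/K_2 .$$
Since $\Omega_I$ has rank at most two, $\|\widehat\Omega-\Omega_I\|_F\le4\|A_I-\Omega_I\|$. So some row $i\in I\cap S$ has squared error at most $C\mu^2N_I/K_2^2$.

In this row, $\Omega_{ij}-\alpha\hat\theta_i\hat\theta_j$ is at least $\mu/(2C_0^2)$ for $j\in S$, and at most $o(\mu)$ otherwise. Let $U$ index the $N_I$ largest entries of the estimated row. Pair the nodes of $U\setminus S$ with those of $(I\cap S)\setminus U$. Each pair contributes at least $c_*\mu^2$ to the squared error. For large $K_2$ there are at most $N_I/2$ pairs, so $U$ satisfies (B.2) and is significant. ∎

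## Appendix C. Proof of Theorem 2.3 (Statistical lower bound)

Start from the model with $\theta\equiv1$ and parameters $(C_0^2\alpha,C_0^2\mu)$. Deleting each edge $ij$ with probability $1-\theta_i\theta_j/C_0^2$ produces (2.1). Since $\mu_N$ increases with $\alpha$, we may assume $\theta\equiv1$.

Put $m=N^2/n$ and $\kappa=\mu^2/(\alpha(1-\alpha))$. Then $\kappa m\le2t^2$. Call the problem *sparse* if $r<L/\log(1/t)$.

Let $\mathcal G_X$ be the event $|S|\le2N$. In the sparse case, also require that every $U\subseteq S$ spans at most $r|U|$ edges. In that case $N\alpha=r\mathrm e^{-L/r}\le tr$, so $a\le2tr/N$. Given $|S|\le2N$, the extra requirement fails with probability at most
$$\sum_{k\le 2N}(2\mathrm eN/k)^k(\mathrm etk/N)^{rk}\le Ct.$$

Let $\mathcal L_X$ be the likelihood ratio given $X$, and let $X'$ be an independent copy of $X$. By Cauchy–Schwarz, it suffices to prove
$$\mathbb E_{X,X'}\mathbb E_0\big[\mathcal L_X\mathcal L_{X'}\mathbf 1_{\mathcal G_X\cap\mathcal G_{X'}}\big]\le1+Ct .\tag{C.1}$$
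Put $z_i=u_iu_i'$, $Y=\sum_iz_i$, $I=S\cap S'$ and $j=|I|$. When $|S|,|S'|\le2N$, we have $|Y-j|\le3m$. Dropping the indicator,
$$\mathbb E_0[\mathcal L_X\mathcal L_{X'}]=\prod_{i<l}(1+\kappa z_iz_l)\le\mathrm e^{\kappa Y^2/2}.$$

For $y_0\ge3m$ and $y\le y_0$, Bennett's inequality gives $\mathbb P(|Y|>y)\le2\exp(-c_*y^2\log(y_0/m)/y_0)$. Integrating,
$$\mathbb E\big[\mathrm e^{\kappa Y^2/2}\mathbf 1\{|Y|\le y_0\}\big]\le1+\frac{C\kappa y_0}{\log(y_0/m)},\tag{C.2}$$
provided the last fraction is small. If the problem is not sparse, then $\kappa\le2tL/N$, and (C.2) with $y_0=3N$ proves (C.1).

In the sparse case, take $y_0=m/t$. By (C.2), the event $|Y|\le y_0$ contributes at most $1+Ct$. On the remaining event, $\max(1,m/(2t))\le j\le2N$.

Since $|\sum_{i\notin I}z_i|\le7m$, the pairs not inside $I$ contribute a factor at most $\exp(C\kappa mj)\le C^j$. Put $y=a^2/\alpha$. Using $\mathcal G_X$, the pairs inside $I$ contribute at most
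$$\sum_{g\le rj}(j^2y)^g/g!\,.$$

Because $r\le L$, we have $Ny\le4t^2rM^{1/r}\le4t^2sM^{1/s}$ for all $s\in[1,r]$. A term with $g=sj\ge j$ is therefore at most
$$(\mathrm ejy/s)^g\le(8\mathrm et^2)^g(j/m)^j.$$
The terms with $g<j$ sum to at most $\mathrm e^j\max(1,jy)^j$, and $jy\le4t^2j/m$.

Finally, $\mathbb P(|I|=j)\le(\mathrm em/j)^j$. So the remaining event contributes at most
$$\sum_{j\ge\max(1,m/(2t))}\big(C\max(m/j,\,t^2)\big)^j\le Ct. \qquad ∎$$

## Appendix D. Proof of Theorems 2.4 (Computational lower bound) and 2.5 (Optimality of the constant)

### D.1 Two lemmas

**Lemma D.1.** *Let $m\ge k\ge1$. The number of graphs on $[k]$ with $m$ edges and treewidth at most $w$ is at most $k!\,w^{m-k}(Ck/m)^m$. For multigraphs, with loops allowed, it is at most $k!\,w^{m-k}C^m$. Here $C$ is absolute.*

*Proof.* The bounds increase with $w$, so we may assume $w\le k$. Take a rooted binary tree decomposition in which each bag is the highest bag of at most one vertex. Repeatedly cut off a lowest subtree that holds the highest bags of at least $w$ vertices. This gives a rooted tree of $p\le2k/w$ pieces.

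Let $V_s$ be the set of vertices whose highest bag is in piece $s$, so that $|V_s|\le2w-1$. Let $B_s$ be the set of other vertices that appear in the piece. They lie in its root bag and in the parent of that bag. Hence $|B_s|\le w+1$ and $B_s\subseteq V_{s'}\cup B_{s'}$, where $s'$ is the parent piece. Every edge lies inside some $V_s\cup B_s$, a set of size at most $3w$.

There are at most $C^k$ choices for the tree of pieces and the sizes $|V_s|$. Since $1/j!\le\mathrm e^ww^{-j}$, the sets $V_s$ can then be chosen in at most $k!\,\mathrm e^{2k}w^{-k}$ ways. Going down the tree, the sets $B_s$ can be chosen in at most $2^{3wp}\le64^k$ ways.

The edges are chosen among at most $12kw$ pairs. This gives a factor $(12\mathrm ekw/m)^m$ for graphs, and $(13\mathrm ew)^m$ when repetition is allowed. ∎

Write $p_{ij}=\alpha\theta_i\theta_j$, $\Delta_{ij}=\mu\theta_i\theta_ju_iu_j$, $q_{ij}=p_{ij}+\Delta_{ij}$ and $\Delta^H=\prod_{ij\in H}\Delta_{ij}$. Let $\mathcal B$ be any family of nonempty graphs. Define $\mathfrak m$ by Möbius inversion:
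$$\mathbf 1\{H\in\mathcal B\}=\sum_{F\subseteq H}\mathfrak m(F).$$
Then $\mathfrak m(\emptyset)=0$ and $|\mathfrak m(F)|\le2^{e(F)}$.

**Lemma D.2.** *For $f\in\mathcal F_w$,*
$$|\mathbb E_1f-\mathbb E_0f|\le\sqrt{\Sigma_0\,\mathrm{Var}_0f}+\sqrt{\Sigma_1\,\mathrm{Var}_1f},$$
*where, with both sums over nonempty graphs of treewidth at most $w$,*
$$\Sigma_0=\sum_{H\notin\mathcal B}\frac{(\mathbb E\Delta^H)^2}{\prod_{ij\in H}p_{ij}(1-p_{ij})},\qquad\Sigma_1=\sum_F\mathfrak m(F)^2\,\mathbb E\prod_{ij\in F}\frac{\Delta_{ij}^2}{q_{ij}(1-q_{ij})}.$$

*Proof.* Treewidth does not increase on passing to subgraphs. So $f=\sum_Hf_H\prod_{ij\in H}(A_{ij}-p_{ij})$, with $H$ ranging over graphs of treewidth at most $w$. Then
$$\mathbb E_1f-\mathbb E_0f=\sum_{H\ne\emptyset}f_H\,\mathbb E\Delta^H,\qquad\mathrm{Var}_0f=\sum_{H\ne\emptyset}f_H^2\prod_{ij\in H}p_{ij}(1-p_{ij}).$$
By Cauchy–Schwarz, the graphs $H\notin\mathcal B$ contribute at most $\sqrt{\Sigma_0\mathrm{Var}_0f}$.

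Given $X$, expand instead around the alternative:
$$f=\sum_Fg_F\prod_{ij\in F}(A_{ij}-q_{ij}),\qquad g_F=\sum_{H\supseteq F}f_H\Delta^{H\setminus F}.$$
Conditional orthogonality gives $\mathrm{Var}_1f\ge\mathbb E\sum_{F\ne\emptyset}g_F^2\prod_{ij\in F}q_{ij}(1-q_{ij})$. By the definition of $\mathfrak m$,
$$\sum_{H\in\mathcal B}f_H\Delta^H=\sum_F\mathfrak m(F)\,\Delta^Fg_F .$$
Take expectations and apply Cauchy–Schwarz again. ∎

The expectation $\mathbb E\Delta^H$ is taken without any conditioning. Since $\mathbb Eu_i=0$, it vanishes whenever $H$ has a node of degree one. Otherwise, $|\mathbb Eu_i^d|\le\epsilon(1-\epsilon)$ for $d\ge2$ shows that the term of $H$ in $\Sigma_0$ is at most
$$\prod_{i\in V(H)}\epsilon^2(1-\epsilon)^2(\lambda\theta_i)^{\deg_H(i)},\qquad\lambda^2=\frac{\mu^2}{\alpha(1-\alpha\theta_{\max}^2)}.\tag{D.1}$$

### D.2 Proof of Theorem 2.4

Put $\phi(H)=e(H)-r\,v(H)$, and call $H$ *dense* if $\phi(H)>0$. Let $\mathcal B$ consist of the graphs that contain a dense subgraph.

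*Bounding $\Sigma_0$.* A contributing graph with $k$ nodes and $m$ edges has minimum degree at least two and is not dense. So $s=m/k\in[1,r]$. By (2.4), $w\mu^2/\alpha\le t^2sM^{1/s}$. Lemma D.1 and (D.1) give
$$\Sigma_0\le\sum_{k\le m\le rk}M^{-k}\Big(\frac{Cw\mu^2}{\alpha s}\Big)^m\le\sum_{m\ge1}m(Ct^2)^m\le Ct^2 .$$

*The support of $\mathfrak m$.* We claim that $\mathfrak m(F)\neq0$ implies that $F$ is dense. Suppose an edge of $F$ lies in no minimal dense subgraph of $F$. Adding or removing that edge does not change whether a subgraph of $F$ is in $\mathcal B$. The alternating sum defining $\mathfrak m(F)$ then cancels. So if $\mathfrak m(F)\ne0$, the graph $F$ is a union of minimal dense graphs.

Let $F_1$ be dense and let $F_2\not\subseteq F_1$ be minimal dense. Then $\phi(F_1\cap F_2)\le0$, so
$$\phi(F_1\cup F_2)\ge\phi(F_1)+\phi(F_2)-\phi(F_1\cap F_2)>0 .$$
The claim follows by induction.

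*Bounding $\Sigma_1$.* We have $\mu\epsilon\le\sqrt{\alpha/n}=o(\alpha)$. Also $\mu\le p_N(r)=o(1)$, because $r\le2/\nu$ when $w\le n^{\nu/2}$, and $r/w\le\alpha+L/w=o(1)$ otherwise. Hence $|\Delta_{ij}|\le q_{ij}\le1/2$, and
$$\frac{\Delta_{ij}^2}{q_{ij}(1-q_{ij})}\le C\mu|u_iu_j| .$$
Now use $\mathbb E|u_i|^d\le2\epsilon$ for $d\ge1$, Lemma D.1, and $w\mu/r\le t(w/N)^{1/r}$. Since $w\le N$,
$$\Sigma_1\le\sum_{m>rk}\Big(\frac Nw\Big)^k\Big(\frac{Cw\mu}r\Big)^m\le\sum_{m>rk}(Ct)^m\Big(\frac wN\Big)^{m/r-k}\le Ct .$$
Lemma D.2 completes the proof. ∎

### D.3 Proof of Theorem 2.5

Take $\mathcal B=\emptyset$, so that $\Sigma_1=0$. Put $R_*=\lambda^2\epsilon^2(1-\epsilon)^2\|\theta\|^2\sim R$, which stays bounded away from $1$. The assumptions give $\varrho:=w\lambda^2\theta_{\max}^2\to0$.

A graph of minimum degree at least two is a disjoint union of cycles and a subdivision of a multigraph of minimum degree at least three. This multigraph also has treewidth at most $w$.

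By (D.1), the cycles contribute a factor at most $\exp(\sum_{k\ge3}R_*^k/2k)=O(1)$.

Suppose the multigraph has $k$ nodes and $m\ge3k/2$ edges. Summing (D.1) over its node set gives at most $(\lambda\theta_{\max})^{2(m-k)}R_*^k/k!$. Summing over the subdivisions of each edge gives a factor at most $1/(1-R_*)$. By Lemma D.1, the nonempty multigraphs contribute at most
$$\sum_{k\ge1}\ \sum_{m\ge3k/2}\varrho^{\,m-k}\Big(\frac C{1-R_*}\Big)^m=o(1),$$
because $k\le m\le3(m-k)$. Hence $\Sigma_0=O(1)$, and Lemma D.2 applies. ∎
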